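\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Toric codes over hypersimplices]
{Toric codes over hypersimplices and their minimum distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric codes, hypersimplex, minimum distance, squarefree
polynomials, generalized Hamming weights, Schwartz--Zippel lemma.}
\subjclass[2020]{Primary 94B27; Secondary 11T71, 13P25.}

\begin{abstract}
We give a short proof of the formula of Jaramillo, Vaz Pinto and Villarreal
for the minimum distance of toric codes over hypersimplices. It treats all
degrees at once and rests on two facts: a nonzero polynomial $at+b$ has at
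most one root, and a monomial has no zeros on the torus. We also give direct
proofs of their formulas for squarefree evaluation codes, and of their degree
formula and footprint bound for generalized Hamming weights.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Fix a finite field $K=\mathbb{F}_q$ and put $S=K[t_1,\ldots,t_s]$. A set
$X\subset K^s$ and a finite dimensional subspace $\mathcal{L}\subset S$
determine the \textit{evaluation code}
$$
\mathcal{L}_X:=\{(f(P))_{P\in X}\mid f\in\mathcal{L}\}.
$$
We write $V_X(F)$ for the set of common zeros in $X$ of a set $F\subset S$,
and $KF$ for the linear span of $F$. The \textit{support} of a subcode is the
set of coordinates at which some word of the subcode is nonzero. The least
size of the support of an $r$-dimensional subcode of a code $C$ is its $r$-th
\textit{generalized Hamming weight} $\delta_r(C)$, and
$\delta(C):=\delta_1(C)$ is its \textit{minimum distance}.

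Let $T=(K^*)^s$ be the affine torus and let $1\leq d\leq s$. Denote by $V_d$
the set of squarefree monomials of degree $d$. Their exponent vectors are the
lattice points of the $d$-th \textit{hypersimplex} $\mathcal{P}$, and
$\mathcal{C}_\mathcal{P}(d):=(KV_d)_T$ is the \textit{toric code} of
$\mathcal{P}$. Our main purpose is to give a simple proof of the following
theorem of Jaramillo, Vaz Pinto and Villarreal \cite[Theorem~4.5]{JVV}.

\medskip
\noindent{\bf Theorem~\ref{main}.} \textit{The toric code of the $d$-th
hypersimplex has minimum distance
$$
\delta(\mathcal{C}_\mathcal{P}(d))=\begin{cases}
(q-2)^d(q-1)^{s-d}&\mbox{ if }d\leq s/2,\ q\geq 3,\\
(q-2)^{s-d}(q-1)^{d}&\mbox{ if }s/2<d<s,\ q\geq 3,\\
(q-1)^{s}&\mbox{ if }d=s,\\
1&\mbox{ if }q=2.
\end{cases}
$$}

The proof in \cite{JVV} has three stages. The lower bound
$(q-2)^d(q-1)^{s-d}$ is obtained from a Gr\"obner basis of the vanishing ideal
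of $T$, a footprint bound and a degree computation. For $d\leq s/2$, a
codeword of this weight is found by inclusion--exclusion. For $s/2<d<s$ the
bound is not sharp, so the problem is transferred to the code of degree $s-d$
by inverting the points of $T$ and complementing the monomials.

Elementary replacements for the first two stages are known. Patanker and Singh
\cite[Lemma~3.2]{PS} proved the same lower bound by induction on $s$ and a
case analysis. It is also a special case of the generalized Alon--F\"uredi
theorem \cite[Theorem~1.2]{BCPS} and of \cite[Lemma~Q]{Rote}. Carvalho and
Patanker \cite[proof of Proposition~3.3]{CP} computed the weight of the
extremal codewords by a direct count, which we adopt. These results do not
replace the third stage (Examples~\ref{footprint-example} and
\ref{grid-example}).

Our proof needs no ideals, no monomial order, no second code and no division
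into cases according to $d$. Any one term of $f\in KV_d$ can be isolated in
two ways: by differentiating with respect to the $d$ variables that it
contains, or by setting to zero the $s-d$ variables that it omits. Each step
costs at most a factor $(q-2)/(q-1)$ in the weight, and we take the shorter
route.

The estimate for one step (Lemma~\ref{step}) is not new. It is the inductive
step of the DeMillo--Lipton--Schwartz--Zippel lemma \cite{DL,Schwartz,Zippel}.
That one may follow any coefficient in this step, rather than the leading one,
was observed by Knuth \cite[answer to Exercise~4.6.1--16]{Knuth}; see
\cite[Section~6.1]{Rote}. Similar counts are made for edge codes of graphs in
\cite{AGRSV}. What we add is the second route, which stops at a monomial and
gives the sharp bound for $d>s/2$ directly.

Four other theorems are announced in the introduction of \cite{JVV}, and we
prove them too. None of them is used for Theorem~\ref{main}. Let $V_{\leq d}$
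be the set of squarefree monomials of degree at most $d$, and let
$\mathcal{C}_{\leq d}:=(KV_{\leq d})_T$ be the \textit{squarefree evaluation
code}. The count behind Lemma~\ref{step}, applied to subspaces, yields
\cite[Theorems~5.5 and 5.6]{JVV}:

\medskip
\noindent{\bf Theorem~\ref{squarefree}.} \textit{For $q\geq 3$, one has
$\delta(\mathcal{C}_{\leq d})=(q-2)^d(q-1)^{s-d}$ and
$$
\delta_2(\mathcal{C}_{\leq d})=\begin{cases}
q(q-2)^d(q-1)^{s-d-1}&\mbox{ if }d<s,\\
(q-2)^{s-1}(q-1)&\mbox{ if }d=s.
\end{cases}
$$}

The proof gives $\delta_r(\mathcal{C}_{\leq d})$ for all $r\leq s-d+1$. These
values were found in \cite{PS} using footprints; see \cite{CLS} for squarefree
codes on Cartesian sets.

The remaining two are the degree formula and the footprint bound for standard
evaluation codes \cite[Theorems~3.4 and 3.9]{JVV}. We prove them in
Theorem~\ref{degree} without the colon ideals, primary decompositions and
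Seidenberg's lemma used in \cite{JVV}. The ingredients of that proof are
classical, and we claim no novelty for them.

No result from the references is used in any of the proofs below.

\section{Preliminaries: Nonzeros along the lines of the torus}
\label{prelim-section}

In this section we fix notation and prove the only lemma needed for
Theorem~\ref{main}. For $F\subset S$ we set
$$
\mu(F):=\frac{|T\setminus V_T(F)|}{(q-1)^s},\qquad\theta:=\frac{q-2}{q-1}.
$$
Thus $\mu(f):=\mu(\{f\})$ is the proportion of points of $T$ at which $f$ is
nonzero, and the codeword of $f$ has weight $(q-1)^s\mu(f)$. An
\textit{$i$-line} is a set of $q-1$ points of $T$ that differ only in the
$i$-th coordinate. For each $i$, the $i$-lines partition $T$.

\begin{lemma}\label{step}
Let $f=t_ig+h$, where $g,h\in S$ do not involve $t_i$. Then
$$
{\rm(a)}\ \ \mu(f)\geq\theta\,\mu(g),\qquad\qquad
{\rm(b)}\ \ \mu(f)\geq\theta\,\mu(h).
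$$
\end{lemma}

\begin{proof}
On an $i$-line, $g$ and $h$ are constant. If either constant is nonzero, then
$t_ig+h$ has at most one zero on the line, so $f$ is nonzero on a proportion
at least $\theta$ of it. Now average over the $i$-lines.
\end{proof}

\section{Minimum distance of toric codes over hypersimplices}
\label{toric-section}

In this section we prove the formula for $\delta(\mathcal{C}_\mathcal{P}(d))$.
Its first three cases in Section~\ref{intro-section} correspond to $k=d$,
$k=s-d$ and $k=0$ in the statement below.

\begin{theorem}{\cite[Theorem~4.5]{JVV}}\label{main}
Let $1\leq d\leq s$ and $k=\min\{d,s-d\}$. Then
$$
\delta(\mathcal{C}_\mathcal{P}(d))=\begin{cases}
(q-2)^k(q-1)^{s-k}&\mbox{ if }q\geq 3,\\
1&\mbox{ if }q=2.
\end{cases}
$$
\end{theorem}

\begin{proof}
If $q=2$, then $T$ is a single point and the code is $K$. Assume $q\geq 3$ and
take $0\neq f\in KV_d$. After renaming the variables, $f$ has a term
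$c\,t_1\cdots t_d$ with $c\neq 0$.

This is the only term of $f$ that contains all of $t_1,\ldots,t_d$. Hence,
taking successively the coefficients of $t_1,\ldots,t_d$ turns $f$ into $c$.
It is also the only term of $f$ that contains none of $t_{d+1},\ldots,t_s$.
Hence, setting successively $t_{d+1},\ldots,t_s$ equal to $0$ turns $f$ into
$c\,t_1\cdots t_d$. Applying Lemma~\ref{step}(a) $d$ times, or
Lemma~\ref{step}(b) $s-d$ times, we get
$$
\mu(f)\geq\theta^d\mu(c)=\theta^d\quad\mbox{ and }\quad
\mu(f)\geq\theta^{s-d}\mu(c\,t_1\cdots t_d)=\theta^{s-d}.
$$
So the codeword of $f$ has weight at least
$(q-1)^s\theta^k=(q-2)^k(q-1)^{s-k}$.

This weight is attained by
$$
(t_1-t_{d+1})\cdots(t_k-t_{d+k})\,t_{k+1}\cdots t_d\in KV_d.
$$
Indeed, its nonzeros $x\in T$ are obtained by choosing
$x_{k+1},\ldots,x_s\in K^*$ freely, and then choosing
$x_i\in K^*\setminus\{x_{d+i}\}$ for $i=1,\ldots,k$.
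\end{proof}

\begin{remark}
For $q\geq 3$, the proof shows that no nonzero $f\in KV_d$ vanishes on all of
$T$, so $\dim_K\mathcal{C}_\mathcal{P}(d)=\binom{s}{d}$. As $f$ is
homogeneous, $V_T(f)$ is a union of orbits of scalar multiplication, each of
size $q-1$. Therefore the corresponding code on the projective torus $T/K^*$
has minimum distance $\delta(\mathcal{C}_\mathcal{P}(d))/(q-1)$.
\end{remark}

\section{Weights of squarefree evaluation codes}\label{squarefree-section}

In this section we assume $q\geq 3$ and count along lines for a subspace
instead of a single polynomial. We set $\varepsilon:=1-\theta=1/(q-1)$ and
$\sigma_r:=1+\varepsilon+\cdots+\varepsilon^{r-1}$, with $\sigma_0:=0$.

\begin{proposition}{\rm(cf.~\cite[Section~3]{PS})}\label{subspace}
If $d\geq 0$ and $D$ is an $r$-dimensional subspace of $KV_{\leq d}$, then
$\mu(D)\geq\theta^d\sigma_r$.
\end{proposition}

\begin{proof}
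We use induction on the number of variables that occur in $D$, for all $d$ and
$r$ at once. If none occurs, then $D=(0)$ or $D=K$, and the bound holds.
Suppose that $t_i$ occurs, so that $d\geq 1$. Write each $f\in D$ as $t_ig+h$
with $g,h$ free of $t_i$. Let $G\subset KV_{\leq d-1}$ be the image and let
$H\subset D$ be the kernel of the linear map $f\mapsto g$. Both involve fewer
variables than $D$, and their dimensions $a$ and $b$ satisfy $a\geq 1$ and
$a+b=r$.

The elements of $G$ and $H$ are constant on each $i$-line. The proportion of
the line that lies outside $V_T(D)$ is at least $\theta$ if some element of
$G$ is nonzero on it, and it is $1=\theta+\varepsilon$ if some element of $H$
is nonzero on it. Averaging over the $i$-lines and using the induction
hypothesis, we obtain
\[
\mu(D)\geq\theta\mu(G)+\varepsilon\mu(H)
\geq\theta^d(\sigma_a+\varepsilon\sigma_b)
\geq\theta^d(\sigma_a+\varepsilon^a\sigma_b)=\theta^d\sigma_r.\qedhere
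\]
\end{proof}

\begin{theorem}{\cite[Theorems~5.5 and 5.6]{JVV}}\label{squarefree}
Let $q\geq 3$ and $1\leq d\leq s$. Then
$\delta(\mathcal{C}_{\leq d})=(q-2)^d(q-1)^{s-d}$ and
$$
\delta_2(\mathcal{C}_{\leq d})=\begin{cases}
q(q-2)^d(q-1)^{s-d-1}&\mbox{ if }d<s,\\
(q-2)^{s-1}(q-1)&\mbox{ if }d=s.
\end{cases}
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{subspace} with $r=1$, evaluation on $T$ is injective on
$KV_{\leq d}$. Hence $\delta_r(\mathcal{C}_{\leq d})$ is the least value of
$(q-1)^s\mu(D)$ over the $r$-dimensional subspaces $D$ of $KV_{\leq d}$. Put
$u=(t_1-1)\cdots(t_{d-1}-1)$. For $1\leq r\leq s-d+1$, the $r$ polynomials
$u\cdot(t_j-1)$, $d\leq j\leq d+r-1$, are a basis of a subspace $D$ with
$\mu(D)=\theta^{d-1}(1-\varepsilon^r)=\theta^d\sigma_r$. Thus, by
Proposition~\ref{subspace},
$$
\delta_r(\mathcal{C}_{\leq d})=(q-2)^d(q-1)^{s-d}\sigma_r
\quad\mbox{ for }1\leq r\leq s-d+1.
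$$
As $\sigma_1=1$ and $\sigma_2=q/(q-1)$, only the case $d=s$, $r=2$ is left.
Every $2$-dimensional subspace $D$ of $KV_{\leq s}$ contains some $f\neq 0$ in
which $t_1\cdots t_s$ has coefficient $0$. Then $f\in KV_{\leq s-1}$, and
$\mu(D)\geq\mu(f)\geq\theta^{s-1}$ by Proposition~\ref{subspace}. Equality
holds for the span of $u$ and $t_su$.
\end{proof}

\section{Degree formulas for generalized Hamming weights}
\label{degree-section}

This section is independent of Sections~\ref{prelim-section}--\ref{squarefree-section},
and $q$ is arbitrary. Let $X$ be a subset of $K^s$, let $I$ be its vanishing
ideal, and let $\prec$ be a monomial order. All the quotients $S/J$ below are
finite dimensional, because $t_i^q-t_i\in I$ and
$t_i^q\in{\rm in}_\prec(I)$ for all $i$. For such a quotient, the
\textit{degree} $\deg(S/J)$ is $\dim_K(S/J)$.

The next lemma is a form of the Nullstellensatz over finite fields; see
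\cite{Ghorpade} for its history. The proof uses the indicator polynomial
familiar from the Chevalley--Warning theorem.

\begin{lemma}\label{zeros}
If $F$ is a finite subset of $S$, then $\deg(S/(I,F))=|V_X(F)|$. In
particular, $\deg(S/I)=|X|$.
\end{lemma}

\begin{proof}
Put $V=V_X(F)$. The evaluation map $S\rightarrow K^V$ is onto, because
$\prod_i(1-(t_i-p_i)^{q-1})$ is the indicator function of the point
$(p_1,\ldots,p_s)$. Its kernel contains $(I,F)$. The polynomial
$e=\prod_{f\in F}(1-f^{q-1})$ vanishes on $X\setminus V$, and $1-e\in(F)$. So,
if $g$ vanishes on $V$, then $g=ge+g(1-e)\in I+(F)$. Thus
$S/(I,F)\simeq K^V$.
\end{proof}

The code $\mathcal{L}_X$ is \textit{standard} if $\mathcal{L}$ lies in the
span of the monomials outside ${\rm in}_\prec(I)$. Let $\mathcal{L}_{\prec,r}$
be the family of sets of $r$ monic polynomials of $\mathcal{L}$ with distinct
initial monomials. As $F$ runs through $\mathcal{L}_{\prec,r}$, the set
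${\rm in}_\prec(F):=\{{\rm in}_\prec(f)\mid f\in F\}$ runs through all sets of
$r$ initial monomials of nonzero elements of $\mathcal{L}$. So the $r$-th
\textit{footprint} of \cite{JVV} can be written as
$$
{\rm fp}_r(\mathcal{L}_X)=\deg(S/I)-
\max\{\deg(S/({\rm in}_\prec(I),{\rm in}_\prec(F)))\mid
F\in\mathcal{L}_{\prec,r}\}.
$$

\begin{theorem}{\cite[Theorems~3.4 and 3.9]{JVV}}\label{degree}
If $\mathcal{L}_X$ is standard and $1\leq r\leq\dim_K(\mathcal{L}_X)$, then
$$
\delta_r(\mathcal{L}_X)=\deg(S/I)-\max\{\deg(S/(I,F))\mid
F\in\mathcal{L}_{\prec,r}\}\geq{\rm fp}_r(\mathcal{L}_X).
$$
\end{theorem}

\begin{proof}
A nonzero element of $\mathcal{L}$ has its initial monomial outside
${\rm in}_\prec(I)$, so it is not in $I$. Thus evaluation identifies
$\mathcal{L}$ with $\mathcal{L}_X$. By Gaussian elimination, with the
monomials listed in decreasing order, the $r$-dimensional subspaces of
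$\mathcal{L}$ are exactly the spaces $KF$ with $F\in\mathcal{L}_{\prec,r}$.
The subcode given by $KF$ has support $X\setminus V_X(F)$. The equality now
follows from Lemma~\ref{zeros}.

The inequality is the usual footprint argument (cf.~\cite{GH}). Put $J=(I,F)$
and $L=({\rm in}_\prec(I),{\rm in}_\prec(F))$. Each monomial in $L$ is the
initial monomial of an element of $J$, so modulo $J$ it is a combination of
smaller monomials. Since $\prec$ is a well-order, the monomials outside $L$
span $S/J$. They form a basis of $S/L$, whence $\deg(S/J)\leq\deg(S/L)$.
\end{proof}

\section{Examples}\label{examples-section}

We close with two examples on the role of the second route in the proof of
Theorem~\ref{main}.

\begin{example}\label{footprint-example}
Let $q=5$, $s=3$, $d=2$ and $f=t_1t_2+t_1t_3+t_2t_3$, so that $|T|=64$ and
$\theta=3/4$. The first route, $f\mapsto t_2+t_3\mapsto 1$, shows that the
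weight of $f$ is at least $64\,\theta^2=36$. This is also the value of
${\rm fp}_1(\mathcal{C}_\mathcal{P}(2))$ for every monomial order. The second
route, $f\mapsto t_1t_2$, has one step and gives $64\,\theta=48$. This is the
minimum distance, and it is attained by $(t_1-t_3)t_2$.
\end{example}

\begin{example}\label{grid-example}
Replace $T$ by $A^s$, where $A\subset K$ has $n\geq 2$ elements. If
$0\notin A$, the proof of Theorem~\ref{main} applies with $\theta=(n-1)/n$ and
gives the minimum distance $(n-1)^kn^{s-k}$. If $0\in A$, the monomial
$t_1\cdots t_d$ has only $(n-1)^dn^{s-d}$ nonzeros, which is fewer when
$d>s/2$. So, in this range, no bound that depends on the grid only through
its size can be sharp when applied directly to $KV_d$ on $T$.
\end{example}

\end{document}
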